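\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{Berry--Esseen bounds for random cubical homology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60D05, 60F05, 60F17, 60K35}
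\keywords{Random topology, Cubical homology, Betti number, Lifetime sum, Stein's method, Minimal spanning tree}

\begin{abstract}
This paper studies the speed of convergence in the central limit theorems of Hiraoka and Tsunoda for random cubical sets in $\La_n=[-n,n]^d$. Under a lower bound on the marginal densities, we obtain the optimal rate $|\La_n|^{-1/2}$ for lifetime sums in every dimension and degree, and the same rate for Betti numbers on average over the time parameter. For $d\le3$, and for the degrees $0$ and $d-1$ in any dimension, the rate holds up to a factor $\log\log n$ at every time and for arbitrary marginals. In these cases we also prove a functional central limit theorem. The results include the rate $n^{-d/2}$ for the minimal spanning tree of a lattice box.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Thresholding a grayscale image at increasing levels produces an increasing family of cubical sets, and the Betti numbers of these sets summarize the shapes in the image. To separate such shapes from noise, one needs the distribution of the Betti numbers of a purely random image of finite size.

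Hiraoka and Tsunoda \cite{ht} considered the following model. Each elementary cube $Q$ in $\R^d$ carries a random weight $\om_Q\in[0,1]$, and $X(t)$ is the union of the cubes of weight at most $t$. For independent weights they proved the central limit theorem (CLT) for the Betti number $\beta_q^n(t)$ of $X(t)\cap\La_n$ and for the lifetime sum $L_q^n=\int_0^1\beta_q^n(t)dt$. Their proof gives no error bound, and it allows the limiting variances to vanish. The obstacle to an error bound is that $X(t)$ passes through percolation thresholds, where the effect of adding one cube is decided by distant cubes.

In this paper we prove these CLTs with the optimal error $|\La_n|^{-1/2}$. Under a lower bound on the marginal densities, this rate holds for $L_q^n$, and for $\beta_q^n(t)$ on average over $t$, for all $d$ and $q$. If $d\le3$ or $q\in\{0,d-1\}$, both the density assumption and the average can be removed at the price of a factor $\log\log n$, and the whole Betti curve satisfies a functional CLT. We do not estimate the range of dependence. Instead we bound the error by the \emph{first} moments of second differences. A Betti number is a signed sum of three rank functions, and the second differences of a rank function all have the same sign. Their sum is therefore controlled by the derivative of a monotone function of $t$, which can be integrated.

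We remark on related work. Laws of large numbers and large deviations for the persistence diagrams of this model are proved in \cite{hkmt}. CLTs for Betti numbers on Cayley graphs appear in \cite{rvy,amc}, and for Euclidean minimal spanning acycles in \cite{sy}. Functional CLTs are known in point process models for persistent Betti numbers in cylinders \cite{kh} and for the Euler characteristic \cite{to}. The closest quantitative result concerns the weight of the minimal spanning tree of $\La_n\cap\Z^d$, which is a lifetime sum with $q=0$. In response to a question of Kesten and Lee \cite{kl}, Chatterjee and Sen \cite[Theorem 2.4]{cs} proved the rate $n^{-1/6}(\log n)^{1/4}$ for bounded weights, and $n^{-d/2+\eps}$ if the distribution function jumps over the critical probability. They left the optimal rate open. Corollary \ref{cor:mst} gives $n^{-d/2}$ for uniform weights and $n^{-d/2}\log\log n$ for all bounded weights. We know of no earlier rate for general $q$ that covers the percolation thresholds.

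The paper is arranged as follows. Section \ref{sec:model} describes the model and states the results. Section \ref{sec:stein} proves a general normal approximation theorem, and Section \ref{sec:BE} applies it to cubical homology and treats the positivity of the variances. Section \ref{sec:FCLT} proves the functional CLT. Section \ref{sec:concl} lists what remains open.

\section{Model and main results}\label{sec:model}

\subsection{Cubical homology}
We refer to \cite{kmm} for background. An \emph{elementary cube} is a product of $d$ intervals, each of the form $[l,l+1]$ or $\{l\}$ with $l\in\Z$. Its \emph{type} is the set $i\subset\{1,\dots,d\}$ of its nondegenerate directions, and it is a $k$-cube if $\#i=k$. Let $\K^d$ be the set of elementary cubes. For a union $X$ of elementary cubes, $C_k(X)$ is the rational vector space generated by the $k$-cubes in $X$, and $\partial_k$ is the cubical boundary operator. For bounded $X$ put $c_k(X)=\dim C_k(X)$ and $r_k(X)=\dim\partial_kC_k(X)$, so that $r_0=0$. The $q$-th Betti number is
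\begin{equation}\label{eq:betti}
\beta_q(X)=c_q(X)-r_q(X)-r_{q+1}(X).
\end{equation}
Integers $0\le q<d$ are fixed throughout.

\subsection{Random cubical set}
Under $P$, let the weights $\om_Q\in[0,1]$, $Q\in\K^d$, be independent, with a law $\mu_Q=\mu_i$ that depends only on the type $i$ of $Q$. This is the general stationary product measure. We take $\Omega=\prod_Q\supp\mu_Q$ as the configuration space. Let $F_i$ be the distribution function of $\mu_i$, and put $p(t)=(F_i(t))_i$. Define
\[
X(t)=\bigcup_{Q:\,\om_Q\le t}Q,\qquad \beta_q^n(t)=\beta_q(X(t)\cap\La_n),\qquad L_q^n=\int_0^1\beta_q^n(t)\,dt,
\]
and write $N=|\La_n|=(2n)^d$. By \cite[Theorems 2.12 and 2.13]{ht}, the limits
\[
\sigma^2(t)=\lim_{n\to\infty}N^{-1}\Var\beta_q^n(t),\qquad \tau^2=\lim_{n\to\infty}N^{-1}\Var L_q^n
\]
exist, and the centered variables divided by $\sqrt N$ converge to Gaussian laws with these variances.

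Each of our theorems assumes one of the following two conditions.
\begin{itemize}
\item[(A)] There is $\kappa>0$ such that $F_i'\ge\kappa F_i(1-F_i)$ almost everywhere on $[0,1]$ for every type $i$.
\item[(B)] $d\le3$ or $q\in\{0,d-1\}$.
\end{itemize}
Condition (A) holds if each $\mu_i$ is a point mass, or is supported on an interval on which it has a density bounded away from zero.

\subsection{Examples}
The two product models of \cite{ht} satisfy (A). The positivity statements below follow from Proposition \ref{prop:pos}.

\begin{example}\label{ex:bern}
In the Bernoulli model, $k$-cubes have uniform weights, cubes of lower dimension have weight $0$, and cubes of higher dimension have weight $1$. The Betti number is random only for $q\in\{k-1,k\}$. For these degrees $\tau^2>0$, and $\sigma^2(t)>0$ for $0<t<1$.
\end{example}

\begin{example}\label{ex:unif}
If all weights are uniform, then $\tau^2>0$ and $\sigma^2(t)>0$ for all $0\le q<d$ and $0<t<1$.
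\end{example}

\subsection{Main results}
For a random variable $f$ of positive variance, put $W=(f-\E f)/\sqrt{\Var f}$, and let $Z$ be standard Gaussian. We measure the error by the sum of the Kolmogorov and Wasserstein distances,
\[
\Delta(f)=\sup_{z\in\R}|P(W\le z)-P(Z\le z)|+\sup_{\mathrm{Lip}(h)\le1}|\E h(W)-\E h(Z)|.
\]
The letters $c,C$ denote positive constants that do not depend on $n$. Our first result concerns the lifetime sum.

\begin{theorem}\label{thm:life}
Assume {\rm(A)} and $\tau^2>0$. Then, for all large $n$,
\[
\Delta(L_q^n)\le C|\La_n|^{-1/2}.
\]
\end{theorem}

\begin{remark}
The order cannot be improved. Let $q=d-1\ge1$, let the $d$-cubes have density $\frac12+t$, and let all other weights be $0$. Then $L_q^n$ is a sum of $N$ i.i.d.\ nonlattice variables with nonzero third cumulant. The Edgeworth expansion \cite[Section XVI.4]{fe} gives $\Delta(L_q^n)\ge cN^{-1/2}$.
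\end{remark}

Call a compact interval $I\subset[0,1]$ \emph{admissible} if $\sigma^2>0$ on $I$ and each $F_i|_I$ is identically $0$, is identically $1$, or takes values in $(0,1)$. A single point $t$ with $\sigma^2(t)>0$ is admissible. In Examples \ref{ex:bern} and \ref{ex:unif}, so is every compact interval in $(0,1)$.

\begin{theorem}\label{thm:betti}
Assume {\rm(A)}, and let $I$ be admissible and of positive length. Then, for all large $n$,
\[
c|\La_n|^{-1/2}\le\int_I\Delta(\beta_q^n(t))\,dt\le C|\La_n|^{-1/2}.
\]
\end{theorem}

Under (B) we can treat every time, including the critical ones, and all marginals.

\begin{theorem}\label{thm:all}
Assume {\rm(B)}, and let $I$ be admissible. Then, for all large $n$ and all $t\in I$,
\[
c|\La_n|^{-1/2}\le\Delta(\beta_q^n(t))\le C|\La_n|^{-1/2}\log\log n.
\]
If $\tau^2>0$, the upper bound also holds for $\Delta(L_q^n)$.
\end{theorem}

\begin{theorem}\label{thm:fclt}
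Assume {\rm(B)}. The processes $|\La_n|^{-1/2}(\beta_q^n(t)-\E\beta_q^n(t))$, $0\le t\le1$, converge in law in the Skorokhod space $D[0,1]$ to a centered Gaussian process. The limit has continuous paths if all $F_i$ are continuous.
\end{theorem}

If the marginals depend only on the dimension, the variance assumptions exclude only trivial cases.

\begin{proposition}\label{prop:pos}
Suppose that $\mu_Q$ depends only on $\dim Q$. Then $\tau^2>0$ unless $L_q^n$ is almost surely constant for every $n$. Likewise, $\sigma^2(t)>0$ unless $\beta_q^n(t)$ is almost surely constant for every $n$.
\end{proposition}

\begin{corollary}\label{cor:mst}
Give the edges of $\La_n\cap\Z^d$ i.i.d.\ nonconstant weights in $[0,1]$, and let $\mathrm{MST}_n$ be the weight of a minimal spanning tree. Then $\Delta(\mathrm{MST}_n)=O(n^{-d/2}\log\log n)$. If the distribution function satisfies {\rm(A)}, then $\Delta(\mathrm{MST}_n)=O(n^{-d/2})$.
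\end{corollary}

\begin{proof}
Give weight $0$ to vertices and weight $1$ to cubes of dimension at least two. A minimal spanning tree has $\beta_0^n(t)-1$ edges of weight greater than $t$, so $\mathrm{MST}_n=L_0^n-1$. Apply Proposition \ref{prop:pos} and Theorems \ref{thm:all} and \ref{thm:life}.
\end{proof}

\section{Normal approximation}\label{sec:stein}

In this section $\cE$ is a set of $m$ elements, $\om=(\om_e)_{e\in\cE}$ has independent coordinates with laws $\mu_e$, and functions of $\om$ are bounded and measurable. Let $x^{e\leftarrow a}$ be the configuration $x$ with $x_e$ replaced by $a$, and put
\[
D_e^{a,b}f(x)=f(x^{e\leftarrow a})-f(x^{e\leftarrow b}).
\]
When we write $D_e$, the values $a,b$ are independent samples from $\mu_e$, independent of everything else, and the same pair is used for each occurrence of $D_e$ in a product. Define
\[
\Gamma(f)=\sum_{e\ne e'}\E|D_eD_{e'}f(\om)|.
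\]

Let $x^s$ be obtained from $x$ by resampling each coordinate independently with probability $s$, and put $\Pi_sf(x)=\E f(x^s)$. If $\E_e$ integrates out the coordinate $e$, then $\Pi_s=\prod_e(1-s+s\E_e)$ and $\E[f\,(g-\E_eg)]=\frac12\E[D_ef\,D_eg]$. Differentiating $\E[f\,\Pi_sg]$ in $s$ gives the standard identity
\begin{equation}\label{eq:cov}
\Cov(f,g)=\frac12\int_0^1\sum_e\E[D_ef\,\Pi_sD_eg]\,ds.
\end{equation}
It implies the Efron--Stein inequality $\Var f\le\frac12\sum_e\E(D_ef)^2$.

For $K>0$ and $\gamma\in(0,1)$, we say that $f$ satisfies $\mathrm S(K,\gamma)$ if $|D_e^{a,b}f|\le K$ everywhere and the following holds. There are $k\ge\gamma m$ disjoint blocks $B_j\subset\cE$, elements $e_j\in B_j$, and measurable sets $A_j^0$, $A_j^1$ and $A_e$, $e\in B_j\setminus\{e_j\}$, such that
\begin{itemize}
\item $\mu_{e_j}(A_j^0)$, $\mu_{e_j}(A_j^1)$ and $\prod_{e\in B_j\setminus\{e_j\}}\mu_e(A_e)$ are at least $\gamma$;
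\item $D_{e_j}^{a,b}f(x)\ge\gamma$ whenever $a\in A_j^1$, $b\in A_j^0$ and the block $B_j$ is \emph{ready} in $x$, which means that $x_e\in A_e$ for all $e\in B_j\setminus\{e_j\}$.
\end{itemize}

\begin{theorem}\label{thm:stein}
There are $c,C,m_0$, depending only on $K$ and $\gamma$, such that every $f$ satisfying $\mathrm S(K,\gamma)$ with $m\ge m_0$ has $\Var f\ge cm$ and
\[
\Delta(f)\le\frac C{\sqrt m}\Big(1+\frac{\Gamma(f)}m\Big).
\]
\end{theorem}

The use of an identity like \eqref{eq:cov} in Stein's method is due to Chatterjee \cite{ch}; see \cite{lrp} for the Kolmogorov distance. Those bounds involve the variance of a variable like $T$ below. We avoid it by integrating by parts a second time, as is done on Wiener space in \cite{bbnp}. We start with an anti-concentration estimate, based on Erd\H os's use of Sperner's theorem \cite{er}.

\begin{lemma}\label{lem:anti}
Let $f$ satisfy $\mathrm S(K,\gamma)$. There are $C=C(K,\gamma)$ and a set $G$ with $P(\om\notin G)\le e^{-\gamma^3m/2}$ such that
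\[
\sup_{y\in\R}P(|f(x^s)-y|\le K)\le\frac C{\sqrt{sm}}\qquad(x\in G,\ 0<s\le1).
\]
\end{lemma}

\begin{proof}
Let $G$ be the set of configurations with at least $\gamma k/2$ ready blocks. Hoeffding's inequality gives the bound on $P(\om\notin G)$.

Fix $x\in G$. A block that is ready in $x$ is ready in $x^s$ with probability at least $\gamma$. The sets $A_j^0$ and $A_j^1$ are disjoint, so the law of $x^s_{e_j}$ dominates $s\gamma(\nu_j^0+\nu_j^1)$, where $\nu_j^\iota=\mu_{e_j}(\,\cdot\mid A_j^\iota)$. We may therefore generate $x^s_{e_j}$ as follows. With probability $2s\gamma$, sample $a_j^0\sim\nu_j^0$ and $a_j^1\sim\nu_j^1$ and choose between them by a fair coin. Otherwise sample from the normalized remainder. Call $B_j$ active if the first alternative occurs and $B_j$ is ready in $x^s$. The number $J$ of active blocks dominates a binomial variable with parameters $\lceil\gamma k/2\rceil$ and $2s\gamma^2$. Hence $\E(1+J)^{-1}\le(s\gamma^4m)^{-1}$.

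Condition on everything except the coins of the active blocks. Then $f(x^s)$ is a function on $\{0,1\}^J$ that increases by at least $\gamma$ in each coordinate. The preimage of a half-open interval of length $\gamma$ is an antichain. By Sperner's theorem its probability is at most $2^{-J}\binom J{\lfloor J/2\rfloor}\le(1+J)^{-1/2}$. Cover $[y-K,y+K]$ by at most $1+2K/\gamma$ such intervals and apply Jensen's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stein}]
Put $V=\Var f$. For $s=1$ the configuration $x^s$ has the law of $\om$. So Chebyshev's inequality and Lemma \ref{lem:anti} give $\frac34\le(1+2\sqrt V/K)C/\sqrt m$, and $V\ge cm$ for large $m$. Put $W=(f-\E f)/\sqrt V$ and $\delta=K/\sqrt V\le C/\sqrt m$.

Let $h$ be $1$-Lipschitz or equal to $\one_{(-\infty,z]}$. Let $\varphi$ be the bounded solution of Stein's equation $\varphi'(w)-w\varphi(w)=h(w)-\E h(Z)$, with $\varphi'$ defined everywhere by this equation. Put
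\[
\osc(w)=\sup_{|u|\le\delta}|\varphi'(w+u)-\varphi'(w)|,\qquad U_e=\int_0^1\Pi_sD_eW\,ds,
\]
and let $T=\frac12\sum_e\E[D_eW\,U_e\mid\om]$. Then $|U_e|\le\delta$, and $\E T=1$ by \eqref{eq:cov}. Changing one coordinate moves $W$ by at most $\delta$, so
\[
|D_e\varphi(W)-\varphi'(W)D_eW|\le\delta\osc(W),\qquad |D_e\varphi'(W)|\le2\osc(W).
\]
Applying \eqref{eq:cov} to $\E[W\varphi(W)]=\Cov(\varphi(W),W)$, we get
\[
|\E h(W)-\E h(Z)|\le\tfrac12m\delta^2\,\E\osc(W)+|\Cov(T,\varphi'(W))|.
\]
Apply \eqref{eq:cov} again to the last term. With $H=\sum_e\E[\,|D_eT|\mid\om]$, this yields
\begin{equation}\label{eq:master}
|\E h(W)-\E h(Z)|\le C\,\E\osc(W)+\int_0^1\E\big[H\,\Pi_s\osc(W)\big]\,ds.
\end{equation}
The product $D_eW\,U_e$ does not depend on $\om_e$, and for $e'\ne e$
\[
|D_{e'}(D_eW\,U_e)|\le\delta\big(|D_{e'}D_eW|+|D_{e'}U_e|\big).
\]
Since $D_{e'}\Pi_s=(1-s)\Pi_sD_{e'}$ and $\Pi_s$ contracts $L^1$, we have $\E|D_{e'}U_e|\le\E|D_{e'}D_eW|$. Therefore
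\begin{equation}\label{eq:H}
\E H\le\delta\,\Gamma(W)\le C\,\Gamma(f)/m,\qquad H\le m^2\delta^2\le Cm.
\end{equation}

If $h$ is $1$-Lipschitz, then $\varphi'$ is $2$-Lipschitz \cite[Lemma 2.4]{cgs}. So $\osc\le2\delta$, and \eqref{eq:master} and \eqref{eq:H} give the Wasserstein bound.

If $h=\one_{(-\infty,z]}$, then $w\varphi(w)$ is increasing with values in $[-1,1]$ \cite[Lemma 2.3]{cgs}. Hence $\osc(w)\le\nu([w-\delta,w+\delta])$ for a measure $\nu$ of mass at most $3$. By Fubini's theorem and Lemma \ref{lem:anti}, $\Pi_s\osc(W)\le C/\sqrt{sm}$ on $G$. In particular $\E\osc(W)\le C/\sqrt m$. Thus the right side of \eqref{eq:master} is at most
\[
\frac C{\sqrt m}+\frac{C\,\E H}{\sqrt m}\int_0^1\frac{ds}{\sqrt s}+Cme^{-\gamma^3m/2},
\]
and \eqref{eq:H} gives the Kolmogorov bound.
\end{proof}

\section{Berry--Esseen bounds}\label{sec:BE}

We apply Theorem \ref{thm:stein} with $\cE$ equal to the set $\cE_n$ of cubes that meet $\La_n$, so that $N\le m\le CN$. We first estimate $\Gamma$ and then verify $\mathrm S(K,\gamma)$.

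\subsection{Second differences}
A \emph{box} is a lattice translate of some $\La_n$. For a box $\La$ and $\xi\in\{0,1\}^{\K^d}$, let $X$ be the union of the sets $Q\cap\La$ with $\xi_Q=1$. Each of $c_k(X)$ and $r_k(X)$ has the form
\[
R^\La(\xi)=\dim\sum_{Q:\,\xi_Q=1}V_Q^\La,
\]
with $V_Q^\La=C_k(Q\cap\La)$ or $V_Q^\La=\partial_kC_k(Q\cap\La)$. The letter $R$ will stand for one of the three \emph{rank functions} $c_q,r_q,r_{q+1}$, and $R_n=R^{\La_n}$. Put $\nabla_Q=D_Q^{1,0}$. Then
\[
\nabla_QR^\La=\dim V_Q^\La-\dim\Big(V_Q^\La\cap\sum_{Q'\ne Q:\,\xi_{Q'}=1}V_{Q'}^\La\Big),
\]
and consequently
\begin{equation}\label{eq:sub}
0\le\nabla_QR^\La\le3^d,\qquad\nabla_{Q'}\nabla_QR^\La\le0.
\end{equation}

For $p=(p_i)_i$ with entries in $[0,1]$, let the $\xi_Q$ be independent under $\E_p$, with mean $p_Q=p_i$ if $Q$ has type $i$. Put $v_Q=p_Q(1-p_Q)$ and
\[
\chi_p(R_n)=-\sum_{Q\ne Q'}v_Qv_{Q'}\,\E_p\nabla_Q\nabla_{Q'}R_n\ge0.
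\]
Our model is given by $\xi_Q(t)=\one\{\om_Q\le t\}$, and
\begin{equation}\label{eq:D}
D_Q^{a,b}\big[R^\La(\xi(t))\big]=\big(\one\{a\le t\}-\one\{b\le t\}\big)\nabla_QR^\La(\xi(t)).
\end{equation}
So \eqref{eq:betti} and \eqref{eq:sub} give
\begin{equation}\label{eq:Gamma}
\Gamma(\beta_q^n(t))\le4\sum_R\chi_{p(t)}(R_n),\qquad\Gamma(L_q^n)\le\int_0^1\Gamma(\beta_q^n(t))\,dt.
\end{equation}

\begin{lemma}\label{lem:A}
Under {\rm(A)}, $\int_0^1\chi_{p(t)}(R_n)\,dt\le CN$.
\end{lemma}

\begin{proof}
Fix $Q\in\cE_n$. By \eqref{eq:sub}, the function $g_Q(t)=\E_{p(t)}\nabla_QR_n$ is nonincreasing with values in $[0,3^d]$. It is a polynomial in the $F_i(t)$, so for almost every $t$
\[
-g_Q'(t)=\sum_{Q'\ne Q}F_{Q'}'(t)\,\E_{p(t)}[-\nabla_{Q'}\nabla_QR_n]\ge\kappa\sum_{Q'\ne Q}v_{Q'}\,\E_{p(t)}[-\nabla_{Q'}\nabla_QR_n].
\]
The integral of the left side over $[0,1]$ is at most $3^d$. Sum over $Q$ and use $v_Q\le1$.
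\end{proof}

The next proof uses the exploration martingale that underlies the uniqueness argument of Aizenman, Kesten and Newman \cite{akn} and Hutchcroft's two-ghost inequality \cite{hu}. We apply it to a second derivative.

\begin{lemma}\label{lem:B}
Under {\rm(B)}, $\chi_p(R_n)\le C_dN\log\log n$ for all $p$ and all $n\ge3$.
\end{lemma}

\begin{proof}
We have $\nabla_Q\nabla_{Q'}c_k=0$ unless $Q\cap Q'\ne\emptyset$, so $\chi_p(c_k)\le CN$. Also $r_0=0$ and $r_d=c_d$. Under (B) it remains to treat $r_1$, and $r_{d-1}$ for $d\ge3$.

For $r_1$, take the graph on $\La_n\cap\Z^d$ whose edges are the $1$-cubes in $X$. Then $r_1$ is the number of vertices minus the number of components.

For $r_{d-1}$, take as vertices the $d$-cubes in $\La_n$ and a vertex $\infty$ representing the exterior. Join the two sides of each $(d-1)$-cube of $\La_n$ that is not in $X$. Every $(d-1)$-cycle in $\La_n$ bounds a unique $d$-chain. The cycle lies in $X$ exactly when the coefficients of this chain, extended by $0$ at $\infty$, are constant on components. So $r_{d-1}$ equals $c_{d-1}$ minus the number of components that avoid $\infty$.

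In both cases the number subtracted is $\sum_xw_x$. Here $w_x$ is the reciprocal of the size of the component of the vertex $x$, or $0$ if that component contains $\infty$. Since $\chi_p$ is linear, it suffices to bound
\begin{equation}\label{eq:w}
\sum_{Q\ne Q'}v_Qv_{Q'}\E_p\nabla_Q\nabla_{Q'}w_x=\E_p\Big[w_x\sum_{Q\ne Q'}(\xi_Q-p_Q)(\xi_{Q'}-p_{Q'})\Big]
\end{equation}
from above by $C\log\log n$ for each $x\ne\infty$.

Explore the component of $x$. At each vertex reached, reveal one at a time the unrevealed $\xi_Q$ that determine its edges; there are at most $C_d$ of them. Stop when the component is complete or $\infty$ is reached. Let $J\in[1,m]$ be the number of steps, and let $S_j$ be the sum of $\xi_Q-p_Q$ over the first $j\wedge J$ steps. The exploration determines $w_x$, and $0\le w_x\le C/J$. Given the exploration, the unrevealed variables $\xi_Q-p_Q$ are independent and centered. So only pairs of revealed cubes contribute to \eqref{eq:w}, which is therefore at most
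\[
\E_p[w_xS_J^2]\le C\,\E_p\max_{1\le j\le m}S_j^2/j.
\]
The process $S_j$ is a martingale with increments bounded by $1$. By the maximal Azuma inequality, the maximum of $S_j^2/j$ over $2^l\le j<2^{l+1}$ exceeds $\lambda$ with probability at most $2e^{-\lambda/4}$. A union bound over the at most $1+\log_2m$ values of $l$ shows that the last expectation is at most $C\log\log n$.
\end{proof}

\subsection{Boundary conditions}
The spaces $V_Q^\La$ lie in $C_j(\La)$, where $j$ is $q$ or $q-1$. Define the wired rank function by
\[
\bar R^\La(\xi)=\dim\Big(C_j(\partial\La)+\sum_{Q:\,\xi_Q=1}V_Q^\La\Big).
\]
It also satisfies \eqref{eq:sub}, and $0\le\bar R_n-R_n\le Cn^{d-1}$. For a cube $Q$ and boxes with $Q\subset\La\subset\La'$, we have
\begin{equation}\label{eq:sand}
\nabla_Q\bar R^\La\le\nabla_QR^{\La'}\le\nabla_QR^\La.
\end{equation}
Indeed, let $U$ and $U'$ be the sums of $V_{Q'}^\La$ and of $V_{Q'}^{\La'}$ over the cubes $Q'\ne Q$ with $\xi_{Q'}=1$. An element of $U'$ is an element of $U$ plus a chain supported in the closure of $\R^d\setminus\La$. Hence $U\subset U'\cap C_j(\La)\subset U+C_j(\partial\La)$. Intersecting with $V_Q^\La=V_Q^{\La'}$ gives \eqref{eq:sand}.

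Divide $\La_{kn}$ into $k^d$ translates of $\La_n$. If we set $\xi_Q=0$ for the $O(k^dn^{d-1})$ cubes that meet their boundaries, $R_{kn}$ becomes the sum of the rank functions of the translates. So $|\La_{kn}|^{-1}\E_pR_{kn}$ and $|\La_n|^{-1}\E_pR_n$ differ by at most $C/n$. It follows that there is a function $\widehat R$ with
\begin{equation}\label{eq:hat}
\sup_p\big|N^{-1}\E_pR_n-\widehat R(p)\big|\le C/n,
\end{equation}
and the same estimate holds for $\bar R_n$. The function $\widehat R$ is continuous. By \eqref{eq:sub}, it is concave in each $p_i$, and its increments in $p_i$ are nonincreasing in every coordinate of $p$.

Call $p$ \emph{regular} if $\partial_i\widehat R(p)=\partial\widehat R/\partial p_i$ exists for each of the three rank functions and each $i$ with $0<p_i<1$. Derivatives of convergent concave functions converge wherever the limit is differentiable. So for regular $p$ and $0<p_i<1$,
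\begin{equation}\label{eq:fw}
\lim_{n\to\infty}\frac1N\sum_{Q\text{ of type }i}\E_p\nabla_QR_n=\lim_{n\to\infty}\frac1N\sum_{Q\text{ of type }i}\E_p\nabla_Q\bar R_n=\partial_i\widehat R(p).
\end{equation}
The $O(n^{d-1})$ cubes that meet $\partial\La_n$ may be omitted from these sums.

\begin{lemma}\label{lem:reg}
Under {\rm(A)}, $p(t)$ is regular for all but countably many $t$. Under {\rm(B)}, every $p$ is regular.
\end{lemma}

\begin{proof}
Assume (A), and let $t<t'$ satisfy $F_i(t),F_i(t')\in(0,1)$. Then $F_i(t)<F_i(t')$. By the two monotonicity properties of $\widehat R$, its one-sided derivatives satisfy $\partial_i^+\widehat R(p(t))\ge\partial_i^-\widehat R(p(t'))$. So the open intervals $(\partial_i^+\widehat R(p(t)),\partial_i^-\widehat R(p(t)))$ are pairwise disjoint, and only countably many are nonempty.

Assume (B), and let $0<p_i<1$. Near $p$, Lemma \ref{lem:B} and \eqref{eq:sub} give $|\partial_i^2\E_pR_n|\le CN\log\log n$. Use \eqref{eq:hat} with $n=\lceil h^{-2}\rceil$. The symmetric second difference of $\widehat R$ in $p_i$ with step $h$ is then $O(h^2\log\log(1/h))=o(h)$. Hence the one-sided derivatives agree.
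\end{proof}

\subsection{Switches}
For a box $\La$ put $L^\La=\int_0^1\beta_q(X(t)\cap\La)\,dt$. A \emph{switch} consists of an integer $\ell$, a cube $Q_0\in\cE_\ell$, a configuration $x\in\Omega$, values $a,b\in\supp\mu_{Q_0}$ and a number $\gamma_0>0$ such that
\[
D_{Q_0}^{a,b}L^\La(y)\ge\gamma_0
\]
for every box $\La\supset\La_\ell$ and every $y\in\Omega$ that agrees with $x$ on $\cE_\ell$. This notion depends only on the supports of the marginals.

\begin{lemma}\label{lem:switch}
Put $K=3^{d+1}$.
\begin{enumerate}
\item If a switch exists, there is $\gamma>0$ such that $L_q^n$ satisfies $\mathrm S(K,\gamma)$ for all large $n$. In particular $\tau^2>0$.
\item If $\tau^2>0$ and $p(t)$ is regular for almost every $t$, then a switch exists.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{eq:sub} and \eqref{eq:D}, $L^\La$ is $K$-Lipschitz in each weight. So the inequality defining the switch persists, with $\gamma_0/2$, when $a$, $b$ and the weights in $\cE_\ell$ are moved within sufficiently small neighborhoods in the supports. These neighborhoods have positive measure. Place at least $cN$ translates of $\La_\ell$ in $\La_n$ at mutual sup-distance at least $2$, and take the corresponding translates of $\cE_\ell$ as blocks. Positivity of $\tau^2$ follows from Theorem \ref{thm:stein}.

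(2) For $Q\subset\La_\ell$ put
\[
\eta_Q^{a,b}=\sum_R\int_{a\wedge b}^{a\vee b}\big(\nabla_QR_\ell-\nabla_Q\bar R_\ell\big)(\xi(t))\,dt.
\]
As a function of the configuration, it depends only on the weights in $\cE_\ell$. By \eqref{eq:D} and \eqref{eq:sand},
\begin{equation}\label{eq:eta}
\big|D_Q^{a,b}L^\La-D_Q^{a,b}L^{\La_\ell}\big|\le\eta_Q^{a,b}\qquad\text{for every box }\La\supset\La_\ell.
\end{equation}
If $a,b$ are independent samples from $\mu_i$, then $t\in[a\wedge b,a\vee b)$ with probability $2F_i(t)(1-F_i(t))$. So \eqref{eq:fw} and dominated convergence give $\sum_{Q\subset\La_\ell}\E\eta_Q=o(|\La_\ell|)$. On the other hand, the Efron--Stein inequality gives
\[
\sum_{Q\subset\La_\ell}\E|D_QL^{\La_\ell}|\ge\frac2K\Var L_q^\ell-C\ell^{d-1}\ge c|\La_\ell|
\]
for large $\ell$. Hence $|D_Q^{a,b}L^{\La_\ell}(x)|>\eta_Q^{a,b}(x)$ for some $\ell$, $Q$, $x\in\Omega$ and $a,b\in\supp\mu_Q$. By \eqref{eq:eta} this is a switch, after exchanging $a$ and $b$ if necessary.
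\end{proof}

A Betti number is itself a lifetime sum. Let $P^t$ be the law of the weights $\one\{\om_Q>t\}$, which is again a stationary product measure. These weights produce the cubical set $X(t)$ and the parameter $p(t)$ at every time in $[0,1)$. So their lifetime sum is $\beta_q^n(t)$.

\begin{proof}[Proof of Theorems \ref{thm:life}, \ref{thm:betti} and \ref{thm:all}]
Assume (A) or (B). If $\tau^2>0$, Lemmas \ref{lem:reg} and \ref{lem:switch} show that Theorem \ref{thm:stein} applies to $L_q^n$. With \eqref{eq:Gamma} we obtain
\[
\Delta(L_q^n)\le\frac C{\sqrt N}\Big(1+\frac1N\sum_R\int_0^1\chi_{p(t)}(R_n)\,dt\Big).
\]
Lemmas \ref{lem:A} and \ref{lem:B} give the two assertions on lifetime sums.

Let $I$ be as in Theorem \ref{thm:betti} or \ref{thm:all}. By Lemma \ref{lem:reg} there is $t_0\in I$ with $p(t_0)$ regular, so $P^{t_0}$ has a switch. For $t\in I$ the supports of the marginals of $P^t$ do not depend on $t$. The masses of their atoms are bounded below, because the $F_i$ are monotone and $I$ is compact. So the same switch serves for all $t\in I$, and $\beta_q^n(t)$ satisfies $\mathrm S(K,\gamma)$ with $\gamma$ independent of $t$. Thus, for large $n$,
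\[
\Delta(\beta_q^n(t))\le\frac C{\sqrt N}\Big(1+\frac1N\sum_R\chi_{p(t)}(R_n)\Big)\qquad(t\in I).
\]
Lemmas \ref{lem:A} and \ref{lem:B} give the upper bounds.

Finally, $\beta_q^n(t)$ is integer valued, and its variance lies between $cN$ and $CN$ for $t\in I$. After standardization its distribution function is constant on a subinterval of $[-1,1]$ of length $cN^{-1/2}$. The Gaussian distribution function increases by at least $c'N^{-1/2}$ on that interval. This proves the lower bounds.
\end{proof}

We close this section with the positivity of the variances.

\begin{proof}[Proof of Proposition \ref{prop:pos}]
By passing to $P^t$, it suffices to treat the lifetime sum. Let $\lambda_j$ and $\rho_j$ be the smallest and largest points of the support for $j$-cubes, and put $T_k=\min_{j\ge k}\rho_j$. For every configuration in $\Omega$, the set $X(t)$ contains all $k$-cubes once $t\ge T_k$. Suppose that $\lambda_q\ge T_q$ and that $\lambda_j\ge T_{q+1}$ for all $j>q$. Then for $k=q,q+1$ there is no $k$-cube before time $T_k$, so $L_q^n$ is constant.

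Otherwise, take $j=q$ if $\lambda_q<T_q$, and else take $j>q$ with $\lambda_j<T_{q+1}$. Let $Y$ be a union of $j$-cubes in $\La_3$. Give these $j$-cubes the weight $\lambda_j$, and give every other $Q\in\cE_3$ the weight $\rho_{\dim Q}$. Fix arbitrary weights in the supports outside $\cE_3$ and a box $\La\supset\La_3$, and write $L(Y)$ for the value of $L^\La$. For $t<T_k$, every $k$-cube of $X(t)$ that is not in $Y$ is disjoint from $\La_3$. So the presence of $Y$ adds $c_k(Y)$ to $c_k$ and $r_k(Y)$ to $r_k$ when $\lambda_j\le t<T_k$, and adds nothing at other times. By \eqref{eq:betti},
\begin{equation}\label{eq:Y}
L(Y)-L(\emptyset)=\alpha\,\beta_q(Y)-\alpha'\,r_{q+1}(Y),
\end{equation}
where $\alpha=(T_q-\lambda_j)_+$ and $\alpha'=(T_{q+1}-\max(\lambda_j,T_q))_+$. The right side depends neither on $\La$ nor on the outer weights. We claim that it is nonzero for some $Y$.

If $j=q$, then $\alpha>0$, and we take the boundary of a $(q+1)$-cube. If $j>q$ and $\alpha'=0$, then $\alpha>0$, and we take
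\[
Y=\big([0,3]^{q+1}\setminus(1,2)^{q+1}\big)\times[0,1]^{j-q-1}\times\{0\}^{d-j}.
\]
If $j>q$ and $\alpha'>0$, compare one $j$-cube with two $j$-cubes that share exactly one vertex. They have the same $\beta_q$ and different $r_{q+1}$, so one of them works.

Now add the $j$-cubes of $Y$ one at a time. At some step the value of \eqref{eq:Y} changes, and this step is a switch. Lemma \ref{lem:switch} gives $\tau^2>0$.
\end{proof}

\section{Functional central limit theorem}\label{sec:FCLT}

We first prove a maximal inequality, valid for all $d$ and $q$. It relies on the following theorem of Ivanisvili, van Handel and Volberg \cite[Theorem 1.4]{ivv}. Let $G$ map $\{-1,1\}^m$ to a Banach space, let $\eps$ be uniform on $\{-1,1\}^m$, and let $\eps^{(j)}$ be $\eps$ with the $j$-th sign reversed. Write $\|\cdot\|_4=(\E\|\cdot\|^4)^{1/4}$. Then
\begin{equation}\label{eq:ivv}
2\|G(\eps)-\E G\|_4\le\int_0^\infty\Big\|\sum_j\delta_j(r)\big(G(\eps)-G(\eps^{(j)})\big)\Big\|_4\frac{dr}{\sqrt{e^{2r}-1}}.
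\end{equation}
Here the $\delta_j(r)$ are independent of each other and of $\eps$, and each is the standardization of a random sign with mean $e^{-r}$. In particular $\E\delta_j(r)^4\le4/(1-e^{-2r})$.

Fix a rank function $R$, and put $Y_n(t)=N^{-1/2}\big(R_n(\xi(t))-\E R_n(\xi(t))\big)$. Let $\om'$ be an independent copy of $\om$, with indicators $\xi'(t)$. For $J=(s,t]$ define
\begin{align*}
M_n(J)=\frac1N\sum_{Q\in\cE_n}\Big[&\one\{\om_Q\in J\}+\one\{\om_Q'\in J\}\\
&+|\xi_Q(s)-\xi_Q'(s)|\,\big(\nabla_QR_n(\xi(s))-\nabla_QR_n(\xi(t))\big)\Big].
\end{align*}

\begin{lemma}\label{lem:max}
$\E\sup_{u\in J}|Y_n(u)-Y_n(s)|^4\le C_d\big(\E M_n(J)^2+N^{-1}\big)$.
\end{lemma}

\begin{proof}
Regard $f(\om)=\big(R_n(\xi(u))-R_n(\xi(s))\big)_{u\in J}$ as a bounded function on $J$, with the supremum norm. Let $\om^\eps_Q$ be $\om_Q$ if $\eps_Q=1$ and $\om_Q'$ otherwise, and put $G(\eps)=f(\om^\eps)$. The pair $(\om^\eps,\om^{-\eps})$ has the law of $(\om,\om')$. By Jensen's inequality,
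\[
\|f-\E f\|_4\le\|G(\eps)-G(-\eps)\|_4\le2\|G(\eps)-\E[G\mid\om,\om']\|_4.
\]
Apply \eqref{eq:ivv} conditionally on $(\om,\om')$, and then Minkowski's inequality. This gives
\begin{equation}\label{eq:ivv2}
\|f-\E f\|_4\le\int_0^\infty\Big\|\sum_Q\delta_Q(r)g_Q\Big\|_4\frac{dr}{\sqrt{e^{2r}-1}},\qquad g_Q=D_Q^{\om_Q,\om_Q'}f(\om).
\end{equation}
Each $g_Q$ is a right-continuous step function starting from $0$. By \eqref{eq:sub} and \eqref{eq:D}, its total variation $w_Q$ satisfies $w_Q\le C$ and $\sum_Qw_Q\le CNM_n(J)$.

Given $(\om,\om')$, each $g_Q$ is a convex combination of functions $\pm w_Q\one\{u_Q\le\cdot\}$. By convexity, it suffices to bound the conditional fourth moment of the norm in \eqref{eq:ivv2} when each $g_Q$ is one such function. The supremum is then at most the largest absolute partial sum of the variables $\pm w_Q\delta_Q(r)$, ordered by $u_Q$. Doob's inequality gives
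\[
\Big\|\sum_Q\delta_Q(r)g_Q\Big\|_4^4\le C\Big(N^2\,\E M_n(J)^2+\frac N{1-e^{-2r}}\Big).
\]
The lemma follows, since $(1-e^{-2r})^{-1/4}(e^{2r}-1)^{-1/2}$ is integrable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fclt}]
We first reduce to continuous marginals. Put $\phi=2^{-d}\sum_iF_i$. Since $|F_i(t)-F_i(s)|\le2^d|\phi(t)-\phi(s)|$, linear interpolation gives continuous distribution functions $\widetilde F_i$ on $[0,1]$ with $F_i=\widetilde F_i\circ\phi$. Our process has the law of the process for $(\widetilde F_i)$ composed with $\phi$. Composition with $\phi$ is continuous on $D[0,1]$ at every continuous function. So we may assume that the $F_i$ are continuous, provided we show that the limit is continuous.

For the finite-dimensional distributions we use Penrose's theorem \cite{pe}, as stated in \cite[Theorem 4.1]{ht}. It gives a centered Gaussian limit for $N^{-1/2}(H(\La_n)-\E H(\La_n))$ if $H$ is a translation invariant functional of boxes and an i.i.d.\ field, and the effect on $H(\La)$ of resampling one site is bounded and converges as $\La$ exhausts $\R^d$. Here a site carries one cube of each type. By \eqref{eq:sub} and \eqref{eq:sand}, these hypotheses hold for every linear combination of Betti numbers at finitely many times. The Cram\'er--Wold device gives centered Gaussian finite-dimensional limits.

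It remains to show, for each $R$, that $Y_n$ is tight with continuous limit points. If $0<F_i(t)<1$, put $\theta_i(t)=\partial_i\widehat R(p(t))$, which exists by Lemma \ref{lem:reg}. By concavity it lies between the right and left difference quotients of the continuous function $\widehat R$. Hence $\theta_i$ is continuous on $\{0<F_i<1\}$. On this set we also have
\begin{equation}\label{eq:lln}
\frac1N\sum_{Q\text{ of type }i}\nabla_QR_n(\xi(t))\longrightarrow\theta_i(t)\quad\text{in probability}.
\end{equation}
To see this, tile $\La_n$ by translates of $\La_\ell$, up to a boundary layer. Discard the cubes in this layer and those that meet the boundary of a tile; as $n\to\infty$ they form a proportion $O(1/\ell)$. By \eqref{eq:sand}, each remaining term lies between its wired and free versions in its tile. These versions form periodic fields with finite range of dependence, so they obey the law of large numbers. Now let $\ell\to\infty$ and use \eqref{eq:fw}.

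Fix $\zeta>0$. By uniform continuity, there is a partition of $(0,1]$ into finitely many intervals $J=(s,t]$ with the following property. For each $J$ and $i$, we have $F_i(t)-F_i(s)\le\zeta$, and either $F_i(s)(1-F_i(s))\le\zeta$, or else $0<F_i(s)\le F_i(t)<1$ and $\theta_i(s)-\theta_i(t)\le\zeta$. Consider the contribution of type $i$ to the last term of $M_n(J)$. In the first case it is at most $3^dN^{-1}\sum|\xi_Q(s)-\xi_Q'(s)|$, whose limit is at most $2\cdot3^d\zeta$. In the second case we bound $|\xi_Q(s)-\xi_Q'(s)|$ by $1$ and use \eqref{eq:lln}. Therefore
\[
\limsup_{n\to\infty}\E\max_JM_n(J)\le C_d\zeta.
\]
By \eqref{eq:sub} and telescoping, $\sum_JM_n(J)\le C_d$ for all configurations. So Lemma \ref{lem:max} gives
\[
\limsup_{n\to\infty}\sum_{J=(s,t]}\E\sup_{u\in J}|Y_n(u)-Y_n(s)|^4\le C_d\zeta.
\]
Since $\zeta$ is arbitrary and $\Var Y_n(0)$ is bounded, the modulus of continuity criterion \cite[Theorem 15.5]{bi} applies. This completes the proof.
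\end{proof}

\begin{remark}
Condition (B) was used only through Lemma \ref{lem:reg}. So the functional CLT holds for any $d$ and $q$ if the marginals are continuous and every $p(t)$ is regular.
\end{remark}

\section{Conclusions}\label{sec:concl}

Under (A), we have found the optimal order of the error in the CLT for lifetime sums and, on average over time, for Betti numbers. The bound $\Delta(\beta_q^n(t))=O(|\La_n|^{-1/2})$ at every fixed time is not proved here, and two problems remain.

The first is to remove the factor $\log\log n$ from Theorem \ref{thm:all}. It enters only through Lemma \ref{lem:B}. For bond percolation, removing it there amounts to a bound, uniform in $n$ and through the critical point, on the second derivative in $p$ of the mean number of clusters per vertex.

The second is the behavior at a given time when $d\ge4$ and $1\le q\le d-2$, where we do not know whether every parameter is regular. For random simplicial complexes, the density of the shadow jumps at the threshold \cite{lp}, and this density is the analogue of $1-\partial_i\widehat r_{q+1}$. This suggests that irregular times may exist for cubical sets in high dimension, and that a rate uniform in $t$ may then fail.

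\end{document}
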